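\documentclass[prl,twocolumn,floatfix]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}

\title{Abrupt network formation in a monolayer of self-assembling chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a planar lattice model of self-assembling chains, with free
ends, rings, Y junctions and full excluded volume, passes from finite
clusters to an infinite network discontinuously, and we locate the threshold
exactly. Whenever the density has a jump, however small, the network appears
at that jump. Cluster sizes have exponential tails uniformly up to the
threshold, and the density of the network is bounded away from zero at every
activity above it. The coexistence of two networks predicted by mean-field
theory never occurs. The density jump requires a junction weight larger than
$(5+3\sqrt3)^{1/2}$, and this bound is sharp.
\end{abstract}

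\maketitle

Particles with magnetic moments join head to tail. The resulting chains can
close into rings or branch, and branching can connect them across the whole
sample. Two changes are then possible: condensation, which is thermodynamic,
and percolation, which is geometric. Ordinary percolation is continuous, and
there is no general reason for the two to happen together.

Chains, rings and networks have been observed in shaken magnetic grains
\cite{blair}. Snezhko, Aranson and Kwok \cite{sak} drove submonolayers of
nickel spheres with an alternating field and reported evidence of a
first-order transition from finite chains to an infinite network. The
standard theory of such transitions treats ends and junctions as competing
defects \cite{ts,zs}. It is a mean-field theory without rings. Its
percolation line overlaps the first-order transition only in part, so that
two networks coexist near the critical point \cite{zs}. Later work found the
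predicted condensation in patchy particles \cite{russo} and showed, by
simulation and perturbation theory, that rings can suppress it \cite{rings}.
For dipolar hard spheres the question is still open \cite{dhs}.

On the honeycomb lattice, a gas of ends, chains and junctions is a symmetric
eight-vertex model. Wu mapped its partition function onto that of an Ising
model and found a first-order transition \cite{wu}. The mapping does not say
whether either phase contains a network. When ends are rare it involves
negative weights, and the usual monotonicity criterion of percolation theory
fails. Discontinuous percolation is known in other models that assign a
weight to each entire cluster \cite{cluster}, but here all weights are local.

In this Letter we determine the connectivity throughout the first-order
regime, up to its critical boundary and at all activities. The main step is a
comparison of the network with an independently thinned random-cluster model.
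We treat the equilibrium defect model, in which the driving can enter only
through effective weights.

{\it The model} is defined on an $L\times L$ honeycomb torus with vertices
$V$ and edges $E$. A set $\eta\subset E$ of occupied edges has probability
\begin{equation}
P(\eta)=Z^{-1}z^{|\eta|}\prod_{v\in V}w_{d_v(\eta)},
\label{model}
\end{equation}
where $d_v$ is the number of occupied edges at $v$ and
$(w_0,w_1,w_2,w_3)=(1,\epsilon,1,g)$. Thus $z>0$ is the activity of a chain
segment, $\epsilon$ the weight of an end and $g>0$ that of a junction. We
assume only that ends are unfavorable, $0\le\epsilon<1$. Let $P_z$ be any
limit point of (\ref{model}) as $L\to\infty$. Let $\rho(z)$ be the
probability that a given edge is occupied, and $\theta(z)$ the probability
that it belongs to an infinite cluster.

The polynomial
\begin{equation}
(1-\epsilon^2)t^2-(g-\epsilon)t+\epsilon g-1
\label{quad}
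\end{equation}
equals $-(1-\epsilon^2)^2$ at $t=\epsilon$, so it has roots $x<\epsilon<y$.
Put $\nu^3=(y-\epsilon)/(\epsilon-x)$. The first-order regime will be
\begin{equation}
\nu>1,\qquad
\kappa\equiv\frac{y+\nu^2x}{\nu(x+y)}<\kappa_c\equiv2-\sqrt3 .
\label{regime}
\end{equation}
In this regime define
\begin{equation}
z_*=\frac{\nu^2-1}{y^2-\nu^2x^2},\quad
m^8=1-\frac{16\kappa^3(1+\kappa^3)}{(1-\kappa)^3(1-\kappa^2)^3},
\label{zstar}
\end{equation}
with $m>0$. We prove five statements, of which (ii)--(iv) assume
(\ref{regime}).

(i) The density is discontinuous if and only if (\ref{regime}) holds. It is
then analytic except at $z_*$, where it jumps by
\begin{equation}
\Delta\rho=m\,\frac{\nu^2-1}{1+z_*y^2}.
\label{jump}
\end{equation}

(ii) There are $C,c>0$, independent of $z$, such that for all $z<z_*$ and
every vertex $v$,
\begin{equation}
P_z(v\text{ is connected to distance }n)\le Ce^{-cn}.
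\label{tail}
\end{equation}

(iii) For all $z>z_*$,
\begin{equation}
\theta(z)\ge(m/54)^2 .
\label{network}
\end{equation}

(iv) The limits $P^\pm$ of $P_z$ as $z\to z_*\pm0$ exist. The dilute phase
$P^-$ obeys (\ref{tail}), and the dense phase $P^+$ has
$\theta\ge\Delta\rho$.

(v) Condition (\ref{regime}) requires $g^2>5+3\sqrt3$, and for $\epsilon=0$
it is equivalent to this inequality. For each $\epsilon$ it holds when $g$ is
large enough.

Statement (i) is essentially Wu's result in our variables, and we derive it
to fix the notation. The main new results are (ii)--(iv). They show that
$z_*$ is the exact percolation threshold and that $\theta$ jumps there.

{\it The Ising representation} is obtained as follows. Let the $t_v$ be
independent and equal to $x$ or $y$ with probabilities
$A=(y-\epsilon)/(y-x)$ and $B=1-A$, so that $A/B=\nu^3$. Then
$\langle t\rangle=\epsilon$, and (\ref{quad}) gives $\langle t^2\rangle=1$
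and $\langle t^3\rangle=g$. Hence $w_d=\langle t^d\rangle$ and
\begin{equation}
Z=\Big\langle\prod_{uv\in E}(1+zt_ut_v)\Big\rangle .
\label{Z}
\end{equation}
Call $y$ the plus spin and $x$ the minus spin. Equation (\ref{Z}) is an Ising
model with coupling $K$ and field $h$ given by
\begin{align}
k\equiv e^{-2K}&=\frac{1+zxy}{\sqrt{(1+zx^2)(1+zy^2)}},\nonumber\\
e^{2h}&=\nu^{-3}\left(\frac{1+zy^2}{1+zx^2}\right)^{3/2}.
\end{align}
Always $|k|<1$. When $k>0$ the spins have a ferromagnetic Gibbs law $\mu$,
and for any set $F$ of edges
\begin{equation}
P(F\subset\eta)=\mu\Big(\prod_{uv\in F}\frac{zt_ut_v}{1+zt_ut_v}\Big).
\label{corr}
\end{equation}
Some factors are negative if $x<0$, that is, if $\epsilon g<1$.

As $z$ goes from $0$ to $\infty$, $e^{2h}$ varies monotonically from
$\nu^{-3}$ to $(y/\nu|x|)^3$. For $x\le0$ the last value exceeds $1$ because
$g>0$. For $x>0$ it exceeds $1$ if $\nu\le1$, while for $\nu>1$ it does so
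exactly when $\kappa<1$. Thus $h$ has a zero if and only if $\nu>1$ and
$\kappa<1$. The zero is at $z_*$, where $h$ turns positive and
\begin{equation}
k=\kappa,\quad
\frac{1+z_*xy}{1+z_*y^2}=\frac\kappa\nu,\quad
\frac{1+z_*xy}{1+z_*x^2}=\kappa\nu .
\label{ratios}
\end{equation}
Moreover $y+\nu^3x=\epsilon/B\ge0$ and
\[
(y+\nu^2x)(\nu^2+\nu+1)-\nu^2(x+y)=(\nu+1)(y+\nu^3x).
\]
For $\nu>1$ this gives
\begin{equation}
\kappa\ge\frac{\nu}{\nu^2+\nu+1},
\label{key}
\end{equation}
with equality at $\epsilon=0$. Since $\kappa_c<2/7$, condition (\ref{regime})
forces $\nu>2$.

We use the following known facts about the honeycomb ferromagnet
\cite{books,naya}. The Gibbs state is unique if $h\ne0$ or $k\ge\kappa_c$. At
$h=0$ and $k=\kappa<\kappa_c$, the maximal and minimal states $\mu^\pm$ have
magnetizations $\pm m$, with $m$ as in (\ref{zstar}). In a nonzero field the
absolute magnetization is at least the spontaneous one, which is continuous
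in $K$. Any limit of $\mu$ as $z\to z_*\pm0$ is therefore a Gibbs state with
extreme magnetization, and so equals $\mu^\pm$.

By (\ref{corr}) the limits $P^\pm$ exist, and they coincide if
$\kappa\ge\kappa_c$. If $\kappa<\kappa_c$, passing from $\mu^-$ to $\mu^+$
raises the probability of a $++$ edge by $m$ and lowers that of a $--$ edge
by $m$. This gives (\ref{jump}).

It remains to exclude singularities at $h\ne0$, where $k$ may be negative. Up
to a nonvanishing analytic factor,
$Z=\sum_{X\subset V}\zeta^{|X|}k^{|\partial X|}$. Here $\partial X$ is the
edge boundary and $\zeta=e^{\mp2h}$ is chosen smaller than $1$. For real
$|k|\le1$ the edge polynomial $1+k(\zeta_1+\zeta_2)+\zeta_1\zeta_2$ has no
zero with $|\zeta_1|,|\zeta_2|\le r<1$. By compactness the same holds for
nearby complex $k$. Asano contraction of the three variables at each vertex
\cite{ruelle} then gives $Z\ne0$ for $|\zeta|<r^3$. Each of the at most two
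intervals of $z$ on which $h\ne0$ contains a subinterval with $k>0$, where
$|V|^{-1}\ln Z$ converges. By Vitali's theorem it converges on the whole
interval, with its derivative, to an analytic function. This proves (i).

From now on we assume (\ref{regime}). In $\mu^\pm$, retain each edge between
equal spins with probability $1-\kappa$. The result is the wired
Fortuin-Kasteleyn (FK) model \cite{books}. Its increasing events are
positively correlated, and each edge is present with probability at least
$(1-\kappa)/(1+\kappa)>1/\sqrt3$. It has exactly one infinite cluster $I$,
which carries the sign $\pm$ and contains a given vertex with probability
$m$.

The planar dual is a subcritical FK model, whose connection probabilities
decay exponentially \cite{abf}. Consider the annulus with radii $n/3$ and
$2n/3$ about $v$. Except with exponentially small probability, no dual path
crosses it and no dual circuit surrounds its hole. In that case $I$ contains
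a circuit in the annulus that surrounds $v$. We call this a {\it barrier}.

{\it An enlarged configuration} $\omega\supset\eta$ removes the negative
signs. Put $z_0=1/|xy|$ if $x<0$ and $z_0=\infty$ otherwise. Add each empty
edge to $\eta$ independently with probability $a=\min(1,z/z_0)$. This device
is due to Grimmett and Janson for even subgraphs \cite{gj}, and related
couplings for more general weights appear in \cite{couplings}.

For $z<z_0$ the weight of $\omega$ is
\begin{equation}
(1-a)^{|E\setminus\omega|}
\Big\langle\prod_{uv\in\omega}(a+zt_ut_v)\Big\rangle ,
\label{omega}
\end{equation}
and every factor is nonnegative. We can therefore sample $\omega$ by drawing
spins from $\mu$ and then omitting each edge independently with probability
\begin{equation}
(1-a)/(1+zt_ut_v).
\label{omit}
\end{equation}
Let $\omega^\pm$ be obtained in this way from $\mu^\pm$ at $z=z_*$.

To recover $\eta$ from $\omega$ when $x<0$, we compute its conditional laws.
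Put $R=y/|x|$. Since $y+\nu^3x\ge0$, we have $R\ge\nu^3>8$. For disjoint edge
sets $D$ (undecided) and $O$ (occupied), define
\[
W(D,O)=\sum_{O\subset\eta\subset O\cup D}z_0^{|\eta|}\prod_v w_{d_v(\eta)} .
\]
When $W>0$, let $Q_{D,O}$ be the corresponding law of $\eta$. Revealing the
state of an edge of $D$ produces a law of the same form.

For $z<z_0$, the law of $\eta$ given $\omega$ is $Q_{\omega,\emptyset}$,
because $z/a=z_0$. For $z\ge z_0$ we have $\omega=E$. In that case mark each
edge of $\eta$ independently with probability $1-z_0/z$. Given the set $O$ of
marked edges, $\eta$ has law $Q_{E\setminus O,O}$. In both cases we arrive at
a law $Q_{D,O}$ with $D\cup O=\omega$.

The factor $1+z_0t_ut_v$ equals $1+R$ for two plus spins, $(1+R)/R$ for two
minus spins, and zero otherwise. In the spin sum for $W$, each component $S$
of the graph $(V,D)$ therefore carries a single spin, and
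\begin{align}
W(D,O)&=B^{|V|}(1+R)^{|D|}R^{|O|}\prod_S(1+r_S),\nonumber\\
r_S&=\nu^{3n_S}R^{-e_S}(-R)^{-j_S}.
\label{r}
\end{align}
Here $S$ has $n_S$ vertices and $e_S$ edges, and contains $j_S$ ends of edges
of $O$, counted with multiplicity. Since $e_S\ge n_S-1$ and $\nu^3\le R$,
\begin{equation}
\begin{aligned}
0<r_S&\le R &&\text{if } j_S=0,\\
-1\le r_S&\le1/R &&\text{if } j_S\ge1 .
\end{aligned}
\label{range}
\end{equation}
An edge $e\in D$ is empty with probability $\pi_e=W(D\setminus e,O)/W(D,O)$.
If its ends lie in different components of $D\setminus e$, with values $r_1$
and $r_2$, then
\begin{equation}
(1+R)\,\pi_e=\frac{(1+r_1)(1+r_2)}{1+r_1r_2/R}.
\label{bridge}
\end{equation}
If they lie in one component of $D\setminus e$, with value $r$, then
\begin{equation}
(1+R)\,\pi_e=\frac{1+r}{1+r/R}.
\label{cycle}
\end{equation}

These formulas show that $\omega$ is monotone. Let $x<0$ and $z<z_0$. Given
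the other edges, the odds that $e\in\omega$ are $a/[(1-a)\pi_e]$, with
$\pi_e$ evaluated at $D=\omega\cup e$ and $O=\emptyset$. Enlarging a
component cannot increase $r_S$: a new edge multiplies it by $1/R$, and a new
edge with a new vertex by $\nu^3/R\le1$. The right sides of (\ref{bridge})
and (\ref{cycle}) are nondecreasing in each variable on $[0,R]$. When the two
components in (\ref{bridge}) merge, the new value satisfies $r\le r_1$, and
\[
\frac{1+r}{1+r/R}\le1+r_1\le\frac{(1+r_1)(1+r_2)}{1+r_1r_2/R}.
\]
The odds are thus nondecreasing in the other edges. They also increase with
$z$, since $\pi_e$ does not depend on $z$. For $x\ge0$ the same is true of
$\omega=\eta$, because the ratios $w_{d+1}/w_d$ are
$\epsilon\le1/\epsilon\le g$.

By Holley's criterion \cite{books}, $\omega$ increases stochastically with
$z$, and conditioning on the absence of edges makes it stochastically
smaller. The increase extends to $z\ge z_0$, where $\omega=E$. Compare $z$
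with an activity $z'$ between $z$ and $z_*$, and let first $L\to\infty$ and
then $z'\to z_*$. In the stochastic order we obtain
\begin{equation}
\omega\preceq\omega^-\ \ (z<z_*),\qquad
\omega\succeq\omega^+\ \ (z>z_*).
\label{order}
\end{equation}

{\it The chain phase} is controlled by $\omega^-$. Since $\eta\subset\omega$,
it suffices to prove (\ref{tail}) for $\omega^-$.

Let $x<0$. By (\ref{omit}), $\omega^-$ has no edge between opposite spins. A
path of plus spins cannot cross a barrier, whose spins are minus. Given the
spins, the $--$ edges are present independently. By (\ref{ratios}) and
(\ref{key}) their probability is
\[
1-\kappa\nu\le\frac{\nu+1}{\nu^2+\nu+1}<\frac37 .
\]
There are at most $3\cdot2^{n-1}$ self-avoiding paths of $n$ steps from $v$.
A minus cluster therefore reaches distance $n$ with probability at most
$\frac32(6/7)^n$.

Let $x\ge0$. A $--$ edge is present with probability
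$z_*x^2/(1+z_*x^2)$. This is at most $\kappa^2\le\kappa$, because
$z_*x^2(1+z_*y^2)\le(1+z_*xy)^2$. We may thus couple $\omega^-$ to the FK
model so that no edge of $I$ is in $\omega^-$. Every vertex of a barrier then
has at most one edge of $\omega^-$, and no path can pass through it.

In both cases a barrier is missing only with exponentially small probability.
This proves (ii), and letting $z\uparrow z_*$ gives the same bound for $P^-$.

{\it The network phase} requires a lower bound on $\eta$. A comparison edge
by edge is impossible: for $\epsilon=0$, no dangling branch of $\omega$ is
ever occupied. We compare only those edges that can link two occupied places.

Let $x<0$. Call $e\in D$ {\it anchored} if it lies on a self-avoiding path in
$D$ whose two distinct endpoints both touch $O$. For an anchored edge, every
component in (\ref{bridge}) or (\ref{cycle}) has $j_S\ge1$. By (\ref{range})
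both right sides are at most $(1+1/R)^2/(1-1/R^2)$. Hence
\begin{equation}
\pi_e\le q\equiv\frac1{R-1}\quad\text{for anchored }e,
\label{anchored}
\end{equation}
whatever has been revealed before.

Next, suppose that a hexagon $H$ is contained in $D\cup O$. Then each of its
edges is occupied with probability at least $1/2$. Indeed, if $H\subset D$,
this follows from (\ref{cycle}) and $r\le R$. Otherwise each edge of $H$ is
either in $O$ or anchored.

Fix two hexagons $H$, $H'$ with no common vertex, and edges $e\in H$,
$e'\in H'$. Give every edge $f$ a number $U_f$, uniform on $[0,1]$ and
independent of everything else, and set $\xi=\{f:U_f\ge q\}$. We claim that
\begin{multline}
P(e,e'\text{ lie in one cluster of }\eta)\\
\ge\tfrac14\,P(H,H'\text{ lie in one cluster of }\omega\cap\xi).
\label{compare}
\end{multline}

To prove this, suppose that $H,H'\subset\omega$ and sample $\eta$ from
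$Q_{D,O}$ in stages, updating $D$ and $O$ after each step. First reveal $e$
and then $e'$, without using the $U_f$. Both are occupied with probability at
least $1/4$, independently of $\xi$. Then, as long as there is an anchored
edge, take the first one, $f$, in a fixed order. Declare it empty if
$U_f<\pi_f$ and occupied otherwise. When no anchored edge is left, sample the
rest from the current $Q_{D,O}$. Each $U_f$ is used at most once, so $\eta$
has the correct law.

Suppose that $e$ and $e'$ are occupied and that a self-avoiding path
$\gamma\subset\omega\cap\xi$ joins an end of $e$ to an end of $e'$. By
(\ref{anchored}), no edge of $\gamma$ has been declared empty when the
anchored edges run out. At that moment $\gamma\subset D\cup O$, and both ends
of $\gamma$ touch $O$. A maximal subpath of $\gamma$ in $D$ would consist of
anchored edges, so there is none. Hence $\gamma\subset O\subset\eta$, which
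proves (\ref{compare}). For $x\ge0$ we take $q=0$, and (\ref{compare}) is
trivial.

The thinning by $\xi$ is weak enough everywhere in the regime (\ref{regime}).
From $R\ge\nu^3$, $\nu>2$ and (\ref{key}),
\[
q\le\frac1{\nu^3-1}\le\frac{\nu-1}{\nu^2+\nu+1}\le\kappa-\frac\kappa\nu .
\]
By (\ref{ratios}) and (\ref{omit}), a $++$ edge is absent from $\omega^+$
with probability at most $\kappa/\nu$. Given the spins, such edges are
therefore absent from $\omega^+\cap\xi$ independently, with probability at
most $\kappa$. We can couple to the FK model so that
\begin{equation}
\omega^+\cap\xi\supset I .
\label{contains}
\end{equation}

Positive correlations give $P(H,H'\subset I)\ge(m/27)^2$, since each hexagon
needs six edges and one vertex in $I$. Restrict the connection on the right
of (\ref{compare}) to a finite box, let $L\to\infty$, apply (\ref{order}) and
(\ref{contains}), and then enlarge the box. Taking $e'$ farther than $n$ from
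$e$, we find that under $P_z$ the cluster of $e$ reaches distance $n$ with
probability at least $\frac14(m/27)^2$. As $n$ is arbitrary, (iii) follows.

For (iv), let $\rho^\pm$ be the densities of $P^\pm$. Consider the model on a
finite subgraph $\Lambda$ with all other edges empty. Its $\omega$ has the
torus law conditioned on the absence of all edges outside $\Lambda$, and so
is stochastically smaller. On both graphs
$P(e\in\omega)=a+(1-a)P(e\in\eta)$. Thus $P_\Lambda(e\in\eta)\le\rho(z)$ for
$z<z_*$, and by continuity $P_\Lambda(e\in\eta)\le\rho^-$ at $z_*$.

The state $P^+$ is a Gibbs state of (\ref{model}) at $z_*$. In a large box,
reveal all vertices connected to its boundary, together with their edges. The
remaining edges form a subgraph $\Lambda$ attached to the rest only by empty
edges, so their conditional law is $P_\Lambda$. Enlarging the box, we see
that $e$ is occupied and in a finite cluster with probability at most
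$\rho^-$. Hence $\theta\ge\rho^+-\rho^-$, which completes (iv).

{\it The smallest junction weight} follows from (\ref{key}). The definition
of $\kappa$ gives $\nu x/y=b'/b$, with $b=\nu-\kappa$ and $b'=\kappa\nu-1$.
Therefore
\[
g^2=\frac{\langle t^3\rangle^2}{\langle t^2\rangle^3}
=\frac{(1+\nu^3)(b^3+b'^3)^2}{(b^2+\nu b'^2)^3}.
\]
Put $s=\nu+\nu^{-1}-1$ and
\begin{align*}
M_1&=(1-\kappa+\kappa^2)s+(1-2\kappa)(2-\kappa),\\
M_2&=\kappa^2s+1-2\kappa .
\end{align*}
Expansion gives $b^3+b'^3=(1+\kappa)\nu(\nu-1)M_1$,
$b^2+\nu b'^2=\nu(\nu+1)M_2$ and $1+\nu^3=\nu(\nu+1)s$. Thus
\begin{equation}
g^2=(1+\kappa)^2\,\frac{s-1}{s+3}\,\frac{s}{M_2}
\left(\frac{M_1}{M_2}\right)^2 .
\end{equation}
At fixed $\kappa<1/3$ all three fractions increase with $s$. For the last
one, the derivative is $(1-2\kappa)(1-\kappa)^2(1+\kappa)/M_2^2$. Inequality
(\ref{key}) reads $s\ge(1-2\kappa)/\kappa$, and inserting this value gives
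\begin{equation}
g^2\ge(1-3\kappa)/\kappa^3 .
\label{gbound}
\end{equation}
The right side decreases on $(0,1/3)$ and equals $5+3\sqrt3$ at $\kappa_c$.
For $\epsilon=0$ we have $\nu>1$ for every $g$, and equality holds in
(\ref{key}) and (\ref{gbound}). The threshold is then given by
\[
g^2\kappa^3+3\kappa=1,\qquad z_*=\kappa/(1-\kappa).
\]
Finally, as $g\to\infty$ at fixed $\epsilon$, we have $y\to\infty$,
$x\to\epsilon$ and $\nu^3=(y-\epsilon)^2/(1-\epsilon^2)$, so $\kappa\to0$.
This proves (v).

The bound would vanish at $\kappa_c=1/3$, the critical value of the trivalent
tree, so it measures the effect of closed loops. Suppose that
$g=\Omega e^{-E_j/T}$, with a junction energy $E_j>0$ and an entropic factor
$\Omega$. Then (v) excludes condensation once $g$ falls below $3.19$,
whatever the energy of an end. This is an exact counterpart of the loss of
coexistence at low temperature found in \cite{rings}.

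The chain lengths in \cite{sak} were fitted by a hyperbola in the driving
frequency, whereas (ii) keeps the cluster size bounded up to $z_*$. Those
experiments were done at fixed coverage, where two phases can share the cell.
In a mixture of $P^-$ and $P^+$, the number of clusters per edge is a linear
function $c_1-c_2\rho$ of the overall density. The number-averaged size
$\rho/(c_1-c_2\rho)$ is then hyperbolic in $\rho$, so growth of this kind
does not by itself indicate a continuous transition. We have not derived how
the weights depend on the frequency, and the model omits the polarity of the
chains and the long-range dipolar forces. Nor do we locate the percolation
threshold when the density is continuous.

We have shown that, in a planar defect model with rings and excluded volume,
every density jump is also a discontinuous transition from finite clusters to
an infinite network. The threshold is given by (\ref{zstar}) on the whole
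first-order surface. The dilute phase never contains a network, while the
network in the dense phase carries at least the entire excess density.

\end{document}
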